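\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}
\title{Nonlinear stationary massive scalar hair of spherically symmetric compact reflecting stars:\\
the exact frequency spectrum and the black-hole limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod has shown that a weakly gravitating reflecting star supports a discrete set of stationary bound states of a {\it linearized} massive scalar field. We treat the full {\it nonlinear} Einstein-Klein-Gordon problem for a star of any radius $R$ and any mass $0<M<R/2$. Self-gravitating hair with $n$ nodes and frequency $\omega$ is proved to exist if and only if $0<\omega<\omega_n$, where $\omega_n$ is the frequency of the linear mode with $n$ nodes. These frequencies are realized on a connected branch of solutions, on which the dimensionless surface gradient $a$ of the field takes every positive value. The test-field bound $(\omega/\mu)^2>1-2M/R$, where $\mu$ is the field mass, therefore fails at the nonlinear level. We prove that it is restored when $M$ is replaced by the total mass of the spacetime. As $a\to\infty$, the exterior geometry on every branch converges to that of a Schwarzschild black hole of mass $R/2$, and the frequency obeys the universal law $\omega R\sim(n+1)\pi/(4\ln a)$. The results hold for a single spherical complex field and for spherically symmetric multiplets of any harmonic index $l$.
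\end{abstract}
\maketitle

\section{Introduction}

The no-hair theorems of Bekenstein \cite{Bek} and Teitelboim \cite{Teit} forbid static massive scalar fields outside asymptotically flat black holes. The same prohibition applies to horizonless stars on whose surface the field vanishes \cite{Hodrec,Bha}. Hod \cite{Hod} found that it is lifted if the field oscillates harmonically in time. For a test field of mass $\mu$ and frequency $\omega$ outside a reflecting star of mass $M$ and radius $R$, he derived the necessary condition
\begin{equation}\label{hod}
1-\frac{2M}{R}<\frac{\omega^2}{\mu^2}<1
\end{equation}
and, for $M/R\ll1$, an approximate resonance equation with a discrete set of roots. He left open the case of nonlinear fields around strongly gravitating stars, and suggested that it be studied numerically.

The later studies of this system that are known to us retain the test-field approximation. Peng related low frequencies to the presence of light rings \cite{Peng1} and treated Neumann boundary conditions \cite{Peng2}. Sussman \cite{Sus} proved that infinitely many linear bound states exist on a broad class of static horizonless backgrounds. Nonlinear existence theorems are available for other inner boundary conditions: Bizo\'n and Wasserman \cite{BW} constructed boson stars with a regular center and any number of nodes, and Chodosh and Shlapentokh-Rothman \cite{CSR} constructed black holes with small scalar hair near the Kerr family.

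These results leave the following question unanswered: Which frequencies can the scalar hair of a reflecting star have once its own gravitational field is taken into account?

We shall answer this question exactly, with no restriction on the compactness of the star or on the amplitude of the field. Each linear frequency $\omega_n$ turns out to be the upper edge of a {\it band} $0<\omega<\omega_n$ of nonlinear solutions [see Eq. (\ref{band}) below]. We shall also find the nonlinear form of the bound (\ref{hod}) [see Eq. (\ref{lower})] and show that the lower edge of each band is a black-hole limit [see Eqs. (\ref{limit}) and (\ref{law})].

Several of our tools have precedents. Shooting by the number of nodes is the strategy of \cite{BW}. A radial variable which regularizes the zeros of $g^{rr}$ was used for the Einstein-Yang-Mills equations in \cite{BFM}. The estimate (\ref{Z}) below adapts the compactness bounds of Andr\'easson \cite{And} and of Karageorgis and Stalker \cite{KS} to a spacetime with an inner boundary. For $l>0$ we use the multiplet ansatz of Alcubierre {\it et al.} \cite{Alc}.

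\section{Description of the system}

Outside the star, the line element is (in units $G=c=\hbar=1$)
\begin{equation}\label{metric}
ds^2=-\sigma^2Ndt^2+\frac{dr^2}{N}+r^2d\Omega^2\ ,\qquad N=1-\frac{2m(r)}{r}\ ,\qquad r\geq R\ .
\end{equation}
The matter consists of $2l+1$ minimally coupled complex fields of mass $\mu>0$,
\begin{equation}
\Psi_j=(2l+1)^{-1/2}\phi(r)Y_{lj}\,e^{-i\omega t}\ ,\qquad -l\leq j\leq l\ ,
\end{equation}
with Lagrangian $-\frac12\sum_j(\nabla^\nu\Psi_j^*\nabla_\nu\Psi_j+\mu^2|\Psi_j|^2)$. Here $\phi$ is real and we take $\omega\geq0$. The total stress tensor is static and spherically symmetric \cite{Alc}. For $l=0$ there is a single field.

We use the abbreviations
\begin{equation}
\alpha=\sigma\sqrt N\ ,\qquad W=\frac{\omega}{\alpha}\ ,\qquad \lambda=l(l+1)\ ,\qquad V=\mu^2+\frac{\lambda}{r^2}\ ,
\end{equation}
\begin{equation}
E=r^2(N\phi'^2+W^2\phi^2)\ ,\qquad y=E-r^2V\phi^2\ ,
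\end{equation}
where a prime denotes $d/dr$. Thus $\alpha$ is the lapse, $W$ is the locally measured frequency, and $y/8\pi r^2$ is the radial pressure. The Einstein-Klein-Gordon equations are \cite{BW,Alc}
\begin{equation}\label{EKG}
(r^2\sigma N\phi')'=r^2\sigma(V-W^2)\phi\ ,\qquad 2m'=E+r^2V\phi^2\ ,\qquad \frac{\sigma'}{\sigma}=\frac{E}{rN}\ .
\end{equation}

The parameters $\mu$, $l$, $R$ and $M$, with $0<2M<R$, are fixed throughout. By {\it hair} we mean a smooth solution of (\ref{EKG}) on $[R,\infty)$ with $N>0$, $\sigma>0$ and $\phi\not\equiv0$ which satisfies
\begin{equation}\label{bc}
\phi(R)=0\ ,\qquad m(R)=M\ ,\qquad {\cal M}\equiv m(\infty)<\infty\ ,\qquad \sigma(\infty)=1\ .
\end{equation}
Here $M$ is the mass of the star and ${\cal M}$ is the total (ADM) mass. As in \cite{Hod}, the star enters only through the boundary conditions. A {\it node} is a zero of $\phi$ in $r>R$. We measure the strength of the hair by the surface gradient
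\begin{equation}
a=R\sqrt{N(R)}\,\phi'(R)\ ,
\end{equation}
and choose the sign of $\phi$ so that $a>0$. The radial pressure at the surface is $a^2/8\pi R^2$.

We record some immediate properties of any hair. The functions $\phi$ and $\phi'$ have no common zero, so $m$ and $\sigma$ are strictly increasing. Hence $\sigma<1$ and $N\leq f\equiv1-2M/r$. Both $\sigma$ and $N$ have positive lower bounds. Since ${\cal M}$ is finite,
\begin{equation}\label{H1}
\int_R^\infty r^2(\phi'^2+\phi^2)\,dr<\infty\ ,
\end{equation}
and so $\phi\to0$ at infinity. The function $r^2\sigma N\phi\phi'$ and its derivative are integrable, so it too tends to zero. Finally, (\ref{EKG}) gives
\begin{equation}\label{sig}
-\ln\sigma(r)\leq\int_r^\infty\frac{2m'}{r-2m}\,dr\ .
\end{equation}

The linear problem of \cite{Hod} is the first equation of (\ref{EKG}) with $\sigma=1$ and $N=f$. In the tortoise coordinate $x$ it is a Dirichlet Schr\"odinger problem on a half-line, with a positive potential that behaves as $\mu^2-2M\mu^2/x+o(1/x)$. By standard oscillation theory \cite{Wei}, its spectrum below $\mu^2$ consists of infinitely many simple eigenvalues $\omega_n^2$, where
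\begin{equation}
0<\omega_0<\omega_1<\cdots\ ,\qquad \omega_n\to\mu\ .
\end{equation}
The eigenfunction $\psi_n$ has exactly $n$ nodes and satisfies (\ref{H1}). The resonance equation of \cite{Hod} approximates these frequencies when $M/R\ll1$ (the modes are numbered from $1$ there).

\section{Upper and lower bounds on the oscillation frequencies of the self-gravitating scalar field configurations}\label{sec:bounds}

This section establishes necessary conditions. We shall show that every hair satisfies
\begin{equation}\label{lower}
\omega>0\qquad\text{and}\qquad\frac{\omega^2}{\mu^2}>1-\frac{2{\cal M}}{R}\ ,
\end{equation}
and that every hair with $n$ nodes satisfies
\begin{equation}\label{upper}
\omega<\omega_n\ ,
\end{equation}
\begin{equation}\label{pinch}
\omega\geq\Big(\frac{R-2{\cal M}}{R-2M}\Big)^2\omega_n\qquad\text{if}\quad 2{\cal M}<R\ .
\end{equation}

\subsection{Comparison with the linear modes}

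For an open interval $I\subset(R,\infty)$ define
\begin{equation}
Q[\eta]=\int_I r^2\Big(\sigma N\eta'^2+\sigma V\eta^2-\frac{\omega^2\eta^2}{\sigma N}\Big)dr\ .
\end{equation}
Let $Q_0$ be the same form with $(\sigma,N,\omega)$ replaced by $(1,f,\omega_n)$. Integration by parts gives $Q[\phi]=0$ on each nodal interval of $\phi$, and $Q_0[\psi_n]=0$ on each nodal interval of $\psi_n$, including the unbounded ones.

If $\phi$ has no zero in $I$, then $Q[\eta]=\int_Ir^2\sigma N\phi^2[(\eta/\phi)']^2dr\geq0$ for all smooth $\eta$ of compact support in $I$. By density, $Q[\eta]\geq0$ also holds for all $\eta$ which obey (\ref{H1}) and vanish at the finite endpoints of $I$. The corresponding statement holds for $\psi_n$ and $Q_0$.

Suppose that $\omega\geq\omega_n$. Since $\sigma<1$ and $N\leq f$, we have $Q[\psi_n]<Q_0[\psi_n]=0$ on each of the $n+1$ nodal intervals of $\psi_n$. Each of them then contains a zero of $\phi$, which is impossible. This proves (\ref{upper}).

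Now let $2{\cal M}<R$ and put $\kappa=(R-2{\cal M})/(R-2M)$. Then $N\geq\kappa f$. Replacing $r-2m$ by $R-2m$ in (\ref{sig}) gives $\sigma\geq\kappa$. On each nodal interval $I$ of $\phi$, the identity $Q[\phi]=0$ therefore yields
\begin{equation}
Q_0[\phi]\leq\Big(\frac{\omega^2}{\kappa^2}-\kappa^2\omega_n^2\Big)\int_I\frac{r^2\phi^2}{\sigma N}\,dr\ .
\end{equation}
If $\omega<\kappa^2\omega_n$, this would force $\psi_n$ to have $n+1$ nodes. This proves (\ref{pinch}).

\subsection{The bound in terms of the total mass}

Define the Komar mass $K$ and two auxiliary functions by
\begin{equation}\label{K}
K=r^2\sqrt N\alpha'=\sigma\Big(m+\frac{ry}{2}\Big)\ ,\qquad h=r\sigma N\ ,\qquad J=K+rh\phi\phi'\ .
\end{equation}
The field equations imply
\begin{equation}\label{Kh}
K'=r^2\sigma(2W^2-\mu^2)\phi^2\ ,\qquad h'=\sigma(1-r^2V\phi^2)\ ,\qquad J'=\sigma(E+\lambda\phi^2)\geq rh\phi'^2\ .
\end{equation}
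Since $K'$ is integrable, $ry$ has a limit at infinity. This limit is zero because $|y|\leq2m'$ is integrable. Also, $r(1-\sigma)\to0$ by (\ref{sig}). Hence $K\to{\cal M}$, $J\to{\cal M}$ and $r-h\to2{\cal M}$.

By (\ref{Kh}), the three functions $r-h$, $K+r-h$ and $J$ are nondecreasing. Since $h<r$ and $J(R)=\sigma(R)(M+Ra^2/2)>0$, we obtain
\begin{equation}\label{three}
h\geq r-2{\cal M}\ ,\qquad K\leq3{\cal M}\ ,\qquad 0<J\leq{\cal M}\ .
\end{equation}

The identity $Q[\phi]=0$ on $(R,\infty)$ shows that $W>\mu$ at some point. Thus $\omega>0$ and $\omega>\mu\inf\alpha$. The second inequality in (\ref{lower}) is now trivial if $R\leq2{\cal M}$. We therefore assume $R>2{\cal M}$ and set $F(r)=1-2{\cal M}/r$. It remains to show that $\alpha^2>F(R)$ everywhere.

We apply the Cauchy-Schwarz inequality to $\phi(r)=-\int_r^\infty\phi'dr$ with the weight $r(1+h/{\cal M})\geq r(r-{\cal M})/{\cal M}$. Using $r\phi'^2\leq\sigma'/\sigma$ and $rh\phi'^2\leq J'$, we find
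\begin{equation}
\phi^2\leq\Big(-\ln\sigma+1-\frac{J}{\cal M}\Big)\int_{2{\cal M}}^\infty\frac{{\cal M}\,dr}{r(r-{\cal M})}\leq\ln2\cdot\ln\frac{\cal M}{\sigma J}\ .
\end{equation}
Since $\ln2<1$ and $\sigma J<{\cal M}$, this gives $\sigma Je^{\phi^2}<{\cal M}$. By (\ref{K}),
\begin{equation}
\big(\alpha^2e^{\phi^2}\big)'=\frac{2\sigma Je^{\phi^2}}{r^2}<\frac{2{\cal M}}{r^2}\ ,
\end{equation}
and integration out to infinity yields $\alpha^2e^{\phi^2}>F(r)$. The Cauchy-Schwarz inequality on $[R,r]$, together with (\ref{three}), gives
\begin{equation}
\phi^2\leq\int_R^rrh\phi'^2dr\int_R^r\frac{dr}{rh}\leq\int_R^r\frac{{\cal M}\,dr}{r(r-2{\cal M})}=\frac12\ln\frac{F(r)}{F(R)}\ .
\end{equation}
Hence $\alpha^2>\sqrt{F(r)F(R)}\geq F(R)$, which proves (\ref{lower}).

\section{Existence of the nonlinear composed star-field configurations}\label{sec:exist}

We shall now construct, for every $n\geq0$, a connected set ${\cal C}_n$ of hairy solutions with exactly $n$ nodes. On this set $a$ takes every value in $(0,\infty)$ and $\omega$ is continuous.

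\subsection{A regular dynamical system}

Let $d\tau=dr/(r\sqrt N)$, with $\tau=0$ at the surface, and let a dot denote $d/d\tau$. Put
\begin{equation}
v=\sqrt N\ ,\qquad u=\frac{\dot\alpha}{\alpha}=\frac{K}{r\alpha}\ ,\qquad\chi=\dot\phi\ ,\qquad q=r^2(W^2-\mu^2)-\lambda\ ,
\end{equation}
so that $E=\chi^2+r^2W^2\phi^2$ and $y=\chi^2+q\phi^2$. The field equations become the polynomial system
\begin{align}
\dot r&=rv\ ,&\dot\phi&=\chi\ ,&\dot v&=uv-E\ ,\nonumber\\
\dot W&=-uW\ ,&\dot\chi&=-(u+v)\chi-q\phi\ ,&\dot u&=-u(u+v)+r^2(2W^2-\mu^2)\phi^2\ ,\label{sys}
\end{align}
subject to the constraint
\begin{equation}\label{con}
2uv=1-v^2+y\ ,
\end{equation}
which the flow preserves. For each $(a,w)\in(0,\infty)^2$ we consider the orbit that starts at
\begin{equation}\label{data}
r=R\ ,\quad W=w\ ,\quad\phi=0\ ,\quad\chi=a\ ,\quad v=v_0\equiv\sqrt{1-2M/R}\ ,\quad u=u_0\equiv\frac{2M/R+a^2}{2v_0}\ .
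\end{equation}
Along it $r$, $W$ and $E$ are positive, and the zeros of $\phi$ are simple.

With $m=r(1-v^2)/2$, $k=ru/W$ and $Z=u+4v$, Eqs. (\ref{sys}) and (\ref{con}) give
\begin{align}
\dot m&=\tfrac12rv(2E-y)\ ,\label{mdot}\\
\dot k&=r^3(2W^2-\mu^2)\phi^2/W\ ,\label{kdot}\\
\frac{d}{d\tau}(r^2y)&=-2r^2uE+2r^2v\big[2r^2(W^2-\mu^2)-\lambda\big]\phi^2\ ,\label{ydot}\\
\dot Z&=2-\tfrac18Z^2-\tfrac78u^2-2\chi^2-(3\mu^2r^2+2\lambda)\phi^2\ .
\end{align}
Comparison with the solutions of $\dot Z=2-Z^2/8$ shows that
\begin{equation}\label{Z}
Z\leq\bar Z\equiv\max(4,u_0+4v_0)\qquad\text{and}\qquad Z\leq4\coth(\tau/2)\ .
\end{equation}
The first bound does not depend on $w$, and the second does not depend on the data at all. The constraint can be written as $2vZ=1+7v^2+y$, so
\begin{equation}\label{vlow}
v\geq\frac{1}{2Z}\qquad\text{wherever}\quad v>0\ \text{and}\ y\geq0\ .
\end{equation}

We follow each orbit for as long as it stays in the open region
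\begin{equation}
{\cal A}=\{v>0\}\cap\big(\{W>\mu\}\cup\{y>0\}\big)\ ,
\end{equation}
which contains the initial point. Let $[0,\tau_e)$ be the maximal interval on which the orbit exists and lies in ${\cal A}$, and let $\nu(a,w)$ be the number of zeros of $\phi$ in $(0,\tau_e)$. On this interval $m\geq M$ by (\ref{mdot}). Hence $0<v<1$ and $R\leq r\leq Re^\tau$.

We claim that $u>0$. Suppose that $u$ has a first zero $\tau_1\leq\tau_e$, so that $W$ decreases on $[0,\tau_1]$. If $W(\tau_1)\geq\mu$, then (\ref{kdot}) gives $k(\tau_1)\geq k(0)>0$. If $W(\tau_1)<\mu$, then $y(\tau_1)\geq0$, and (\ref{con}) gives $2uv\geq2m/r>0$ at $\tau_1$. Both cases are contradictory.

It follows that $W$ decreases and that $0<u+v\leq\bar Z$. The pair $(\phi,\chi)$ thus obeys a linear system whose coefficients are bounded on bounded subintervals of $[0,\tau_e)$. If $\tau_e$ is finite, the orbit therefore continues through $\tau_e$, it leaves ${\cal A}$ there, and $u(\tau_e)>0$.

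Two elementary facts will control the number of nodes.

(S) Suppose that $\frac{d}{dz}(g\frac{d\phi}{dz})+gp\phi=0$ on a closed interval of length $L$, where $g>0$, $\max g\leq\Gamma\min g$ and $p>\Gamma\pi^2(n+1)^2/L^2$. Then $\phi$ has at least $n+1$ zeros in the interior. This is Sturm's comparison theorem, applied with $\sin[(n+1)\pi z/L]$. For the system (\ref{sys}) on a unit interval where $0<u+v\leq b$, it applies with $p=q$ and $\Gamma=e^{b}$.

(M) Once $W\leq\mu$, the function $\phi$ is strictly monotonic for as long as the orbit stays in ${\cal A}$. Indeed, $q\leq0$ and $y>0$ from then on, so $\chi\neq0$.

\subsection{Classification of the orbits}

When $\tau_e=\infty$, let $\tau_*\in[0,\infty]$ be the first time at which $W\leq\mu$. Every orbit belongs to one of the following three types.

{\it Type I: $\tau_e<\infty$. In this case $\nu$ is constant in a neighborhood of $(a,w)$.}

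There are two ways to leave ${\cal A}$. If $v(\tau_e)=0$, then $y=-1$ and $\dot v=-E<0$ at $\tau_e$. Otherwise $W\leq\mu$ and $y\leq0$ at $\tau_e$, and both $W$ and $r^2y$ have negative derivatives there, by (\ref{sys}) and (\ref{ydot}). In either case the orbit immediately enters the open set $\{v<0\}\cup\{W<\mu,\ y<0\}$, which is disjoint from ${\cal A}$. Hence $\tau_e$ is continuous at $(a,w)$. Moreover, $y(\tau_e)\leq0$ implies $\phi(\tau_e)\neq0$. Since all zeros of $\phi$, including the one at $\tau=0$, are simple, their number is unchanged for nearby data.

{\it Type II: $\tau_e=\tau_*=\infty$. In this case $\nu=\infty$.}

As long as $W\geq\mu$ we have $k\geq k(0)\geq M/w$, and so $u\geq\mu M/(wr)$. If $\tau+1\leq\tau_*$, then $W(\tau)^2-\mu^2\geq2\mu^2\ln[W(\tau)/\mu]\geq2\mu^2\int_\tau^{\tau+1}u\,d\tau$. Thus, for any orbit with $\tau_e=\infty$,
\begin{equation}\label{qlow}
q(\tau)\geq\frac{2\mu^3M}{e\,w}\,r(\tau)-\lambda\qquad\text{for}\quad0\leq\tau\leq\tau_*-1\ .
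\end{equation}
If $\tau_*=\infty$, then $\int_0^\infty u\,d\tau\leq\ln(w/\mu)$, which forces $r\to\infty$. Hence $q\to\infty$, and (S) gives infinitely many zeros.

{\it Type III: $\tau_e=\infty$ and $\tau_*<\infty$. In this case the orbit is a hair with finitely many nodes.}

For $\tau\geq\tau_*$ we have $y>0$. By (\ref{vlow}), $v\geq1/(2\bar Z)$, so $r$ grows exponentially. Define $B=m^2+r^2y$. Equations (\ref{mdot}) and (\ref{ydot}), together with $ru=(m+ry/2)/v\geq m$, yield
\begin{equation}
\dot B\leq2rE(mv-ru)\leq0\qquad\text{for}\quad\tau\geq\tau_*\ .
\end{equation}
Thus $m$ has a finite limit ${\cal M}$, and
\begin{equation}\label{B}
{\cal M}^2\leq B=m^2+r^2y\ ,\qquad u\leq\frac{2\bar Z}{r}\Big(\sqrt B+\frac{B}{2r}\Big)\qquad\text{for}\quad\tau\geq\tau_*\ .
\end{equation}
In particular, $v\to1$, $u$ decays exponentially, and $W$ tends to the positive limit
\begin{equation}\label{om}
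\omega=w\exp\Big(-\int_0^\infty u\,d\tau\Big)\ .
\end{equation}
Setting $N=v^2$ and $\sigma=\omega/(Wv)$, we obtain a solution of (\ref{EKG}) and (\ref{bc}).

Since $\phi\to0$, property (M) shows that
\begin{equation}\label{tail}
\phi\chi<0\qquad\text{for}\quad\tau\geq\tau_*\ .
\end{equation}
Consequently $\tau_*>0$, $w>\mu$, $\alpha(\tau_*)=\omega/\mu$, and all nodes lie in $(0,\tau_*)$.

We need two stability properties of a type III orbit with $n$ nodes. Fix $\tau_1>\tau_*$. Nearby orbits stay in ${\cal A}$ on $[0,\tau_1]$, have $n$ zeros in $(0,\tau_1]$, and satisfy $W(\tau_1)<\mu$. By (M), they have
\begin{equation}\label{jump}
\nu\in\{n,n+1\}\ .
\end{equation}
Furthermore, $B(\tau_1)$ and $\bar Z$ are locally bounded functions of the data. The exponential decay of $u$ is therefore uniform among nearby type III orbits. By dominated convergence in (\ref{om}), $\omega$ is continuous on the set of type III data.

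\subsection{The connected branches}

Fix $n\geq0$ and let $U=\{(a,w)\in(0,\infty)^2:\nu\geq n+1\}$. This set is open, because ${\cal A}$ is open and the zeros are simple. By (M), $\nu=0$ whenever $w\leq\mu$.

Large values of $w$ belong to $U$. Indeed, for $a\leq\bar a$ the constant $\bar Z$ is bounded, and for large $w$ we have $q\geq R^2(w^2e^{-2\bar Z}-\mu^2)-\lambda>0$ on $[0,\min(1,\tau_e)]$. An exit from ${\cal A}$ requires $y\leq0$, so $\tau_e>1$. Applying (S) on $[0,1]$, we find a number $\bar w(\bar a)$ such that
\begin{equation}\label{top}
(a,w)\in U\qquad\text{for}\quad a\leq\bar a\ ,\quad w\geq\bar w(\bar a)\ .
\end{equation}

Consider a point of the boundary $\partial U$ in the open quadrant. It has $\nu\leq n$, and it is a limit of points with $\nu\geq n+1$. It is therefore neither of type I nor of type II. By (\ref{jump}), it is a type III orbit with exactly $n$ nodes.

The set $\partial U$ separates $(1,\mu/2)$ from $(1,\bar w(1))$. We now use a classical theorem of plane topology: if a closed subset of the plane separates two points, then one of its connected components separates them \cite{New}. The open quadrant is homeomorphic to the plane, so $\partial U$ has such a component. We call it ${\cal C}_n$.

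Given any $a>0$, join the two points by the polygonal path
\begin{equation}
(1,\mu/2)\to(a,\mu/2)\to(a,w_1)\to(1,w_1)\to(1,\bar w(1))\ .
\end{equation}
The first segment lies outside the closure of $U$. For large $w_1$, the last two lie in $U$ by (\ref{top}). Hence ${\cal C}_n$ meets the second segment. Thus ${\cal C}_n$ contains a hair with $n$ nodes for {\it every} surface gradient $a>0$.

\subsection{Completeness of the construction for a single field}

For $l=0$, every hair with finitely many nodes is of type III. To see this, note that for $\lambda=0$
\begin{equation}
\frac{d}{d\tau}\Big(\frac{y}{r^2}\Big)=-\frac{2uE+4v\chi^2}{r^2}\ .
\end{equation}
Since $K\to{\cal M}$, there is a maximal interval $(\tau_1,\infty)$, $\tau_1\geq0$, on which $u>0$. There $y/r^2$ strictly decreases to zero, so $y>0$ on $[\tau_1,\infty)$. The constraint then gives $u(\tau_1)>0$, which forces $\tau_1=0$. The orbit thus never leaves ${\cal A}$, and it cannot be of type II.

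The next two sections apply to all type III solutions with $n$ nodes. They therefore cover the branch ${\cal C}_n$ for every $l$, and {\it all} hair with $n$ nodes when $l=0$.

\section{The weak-field limit of the composed configurations}\label{sec:weak}

We next show that the nonlinear solutions issue from the linear resonances. Precisely, along any sequence of type III solutions with $n$ nodes,
\begin{equation}\label{weak}
{\cal M}\to M\qquad\text{and}\qquad\omega\to\omega_n\qquad\text{as}\quad a\to0\ .
\end{equation}

For $a\leq1$ we have $\mu<w<\bar w(1)$, so it suffices to treat subsequences along which $w$ converges. The orbits then converge, uniformly on bounded $\tau$-intervals, to an orbit with $a=0$. This is the Schwarzschild exterior, on which $m=M$, $y=0$ and $r\to\infty$.

Since $r$ is unbounded on the limiting orbit, we can fix $\tau_1$ such that the right-hand side of (\ref{qlow}) exceeds $e^{\bar Z}\pi^2(n+1)^2$ on $[\tau_1,\tau_1+1]$ for all late members of the sequence. If $\tau_*\geq\tau_1+2$, then (S) would give $n+1$ nodes. Hence $\tau_*<\tau_1+2$, and (\ref{B}) gives
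\begin{equation}
M^2\leq{\cal M}^2\leq B(\tau_1+2)\to M^2\ .
\end{equation}
The bounds (\ref{upper}) and (\ref{pinch}) now imply $\omega\to\omega_n$.

\section{Analytical treatment of the strong-field limit}\label{sec:strong}

The opposite end of each branch can also be determined. Consider any sequence of type III solutions with $n$ nodes and $a\to\infty$. We shall prove that
\begin{equation}\label{limit}
{\cal M}\to\frac R2\ ,\qquad m(r)\to\frac R2\ ,\qquad\sigma(r)\to1\ ,
\end{equation}
uniformly on $r\geq r_1$ for each $r_1>R$, and that
\begin{equation}\label{law}
\omega\sim\frac{(n+1)\pi}{4R\ln a}\ ,\qquad\alpha(R)\sim\frac{\sqrt{1-2M/R}}{a^2}\ ,\qquad\max|\phi|\sim\frac{4\sqrt{1-2M/R}}{(n+1)\pi}\,\frac{\ln a}{a}\ .
\end{equation}
The symbol $\sim$ means that the ratio tends to one. Below, $C$ and $c$ denote positive constants which depend only on $M,R,\mu,l$ and $n$. A star marks values at the turning point $\tau_*$, and $\alpha_0\equiv\alpha(R)$.

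\subsection{The total mass stays bounded}

Since $m^2\leq2mr$, Eqs. (\ref{con}) and (\ref{B}) give
\begin{equation}\label{Mu}
{\cal M}^2\leq2r^2uv\leq2r^2u\qquad\text{for}\quad\tau\geq\tau_*\ .
\end{equation}
By the second bound in (\ref{Z}), $u+v<9$ for $\tau\geq1$. If $\tau_*\leq4$, we evaluate (\ref{Mu}) at $\tau=4$ and get ${\cal M}^2\leq18e^8R^2$.

Suppose that $\tau_*>4$. On $[\tau_*-3,\tau_*]$ we have $e^{-3}r_*\leq r\leq r_*$ and $\mu\leq W\leq e^{27}\mu$. By (S), there is a point of $[\tau_*-3,\tau_*-2]$ at which $q\leq e^9\pi^2(n+1)^2$. Since $W$ decreases, it follows that
\begin{equation}\label{Wb}
0\leq r_*^2(W^2-\mu^2)\leq C\qquad\text{on}\quad[\tau_*-2,\tau_*]\ .
\end{equation}
On this interval, therefore, $|\dot\chi|\leq C(|\phi|+|\chi|)$, and $\phi^2+\chi^2$ varies by at most a bounded factor. On a unit subinterval, the interpolation inequality $\int\dot\phi^2\leq\epsilon\int\ddot\phi^2+C_\epsilon\int\phi^2$ with small $\epsilon$ gives $\int\chi^2\leq C\int\phi^2$. Hence
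\begin{equation}
\int_{\tau_*-1}^{\tau_*}\phi^2d\tau\leq C\int_{\tau_*-2}^{\tau_*-1}\phi^2d\tau\ .
\end{equation}

The coefficient of $\phi^2$ in (\ref{kdot}) lies between $cr_*^3$ and $Cr_*^3$ on $[\tau_*-2,\tau_*]$. Since $k>0$, we deduce that $k(\tau_*)\leq Ck(\tau_*-1)$. As $k$ is increasing there, $u(\tau_*)\leq Cu(\tau)$ for all $\tau\in[\tau_*-1,\tau_*]$. Integrating and using (\ref{Wb}), we find
\begin{equation}
u(\tau_*)\leq C\ln\frac{W(\tau_*-1)}{\mu}\leq\frac{C}{r_*^2}\ .
\end{equation}
We substitute this in (\ref{Mu}). In both cases, therefore, ${\cal M}\leq C$. By (\ref{three}) and (\ref{data}), it follows that
\begin{equation}\label{a0}
0<K\leq C\ ,\qquad\alpha_0=\frac{K(R)}{Ru_0}\leq\frac{C}{a^2}\ .
\end{equation}

\subsection{The frequency tends to zero}

We introduce the tortoise coordinate by $dx=dr/(\sigma N)=r\,d\tau/\alpha$, with $x=0$ at the surface. Then
\begin{equation}\label{tort}
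(r^2\phi_x)_x+r^2(\omega^2-\alpha^2V)\phi=0\ ,\qquad r_x=\alpha v\leq\alpha\ ,\qquad(\ln\alpha)_x=\frac{K}{r^2}\ .
\end{equation}
By (\ref{a0}), $(\ln\alpha)_x\leq C$. Hence $\alpha^2\leq\alpha_0$ on an interval $[0,X]$ of length $X=c\ln(1/\alpha_0)\to\infty$. On that interval $r\leq R+X\sqrt{\alpha_0}\leq2R$ for large $a$. Since there are only $n$ nodes, (S) with $\Gamma=4$ gives
\begin{equation}
\omega^2\leq\alpha_0V(R)+\frac{4\pi^2(n+1)^2}{X^2}\to0\ .
\end{equation}

\subsection{The limiting geometry}

Fix $\delta>0$ and put $Z_\delta=4\coth(\delta/2)$. For $\tau\geq\max(\tau_*,\delta)$ we have $u\leq Z_\delta$ and $v\geq1/(2Z_\delta)$. The region $r\geq4{\cal M}$ is therefore reached from $\max(\tau_*,\delta)$ within a $\tau$-interval whose length is bounded independently of $a$. In that region $\alpha\geq h/r\geq1/2$, by (\ref{three}). Integrating $\dot\alpha=u\alpha$ inward, we obtain
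\begin{equation}\label{alow}
\alpha\big(\max(\tau_*,\delta)\big)\geq c_\delta>0\ ,
\end{equation}
with $c_\delta$ independent of $a$. But $\alpha(\tau_*)=\omega/\mu\to0$, so $\tau_*<\delta$ for large $a$. As $\delta$ is arbitrary,
\begin{equation}\label{turn}
\tau_*\to0\ ,\qquad r_*\to R\ .
\end{equation}

For $\tau\geq\tau_*$, Eq. (\ref{ydot}) and the inequality $y\leq E$ show that $\alpha^2r^2y$ is nonincreasing. The constraint gives $y\leq2u$. Hence
\begin{equation}
0<\alpha^2r^2y\leq2r_*K(r_*)\frac{\omega}{\mu}\to0\qquad\text{for}\quad\tau\geq\tau_*\ .
\end{equation}
By (\ref{alow}), $r^2y\to0$ uniformly on $\tau\geq\delta$. Equation (\ref{B}) then shows that ${\cal M}-m\to0$ uniformly there.

At $\tau=\delta$ we have $2m<r\leq Re^\delta$. Since $\delta$ is arbitrary, $\limsup{\cal M}\leq R/2$. Conversely, (\ref{lower}) and $\omega\to0$ give $\liminf{\cal M}\geq R/2$. The region $r\geq r_1>R$ is contained in $\tau\geq\ln(r_1/R)$, so $m\to R/2$ uniformly on it. Equation (\ref{sig}) then gives $\sigma\to1$ uniformly on it. This proves (\ref{limit}).

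\subsection{The surface redshift}

We now show that $K\to R/2$ uniformly on the {\it whole} exterior $[R,\infty)$. On $r\geq r_1>R$ this follows from (\ref{K}) and the limits just obtained. For $r\geq r_*$ we have $W\leq\mu$, and (\ref{Kh}) gives $|K'|\leq r^2\sigma\mu^2\phi^2\leq1-h'$. Hence
\begin{equation}
\int_{r_*}^{r_1}|K'|\,dr\leq r_1-r_*+h(r_*)\leq r_1-R+\frac{r_*\omega}{\mu}\ .
\end{equation}
Since $r_1$ can be taken arbitrarily close to $R$, the convergence is uniform on $r\geq r_*$.

In the remaining region $0\leq x\leq x_*$ we write
\begin{equation}
\omega\phi=A\sin\theta\ ,\qquad\phi_x=A\cos\theta\ ,\qquad\theta(0)=0\ ,\qquad A(0)=\frac{\alpha_0a}{R}\ .
\end{equation}
Equation (\ref{tort}) becomes
\begin{equation}
\theta_x=\omega+\frac{2r_x}{r}\sin\theta\cos\theta-\frac{\alpha^2V}{\omega}\sin^2\theta\ ,\qquad
\frac{A_x}{A}=-\frac{2r_x}{r}\cos^2\theta+\frac{\alpha^2V}{\omega}\sin\theta\cos\theta\ .
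\end{equation}
Here $\alpha\leq\omega/\mu$, so both $|\theta_x-\omega|$ and $|A_x/A|$ are at most $C\alpha$. By (\ref{turn}),
\begin{equation}\label{short}
\alpha_0x_*\leq\int_0^{x_*}\alpha\,dx=\int_0^{\tau_*}r\,d\tau\to0\ .
\end{equation}
Consequently, uniformly on $[0,x_*]$,
\begin{equation}\label{free}
\theta=\omega x+o(1)\ ,\qquad A=A(0)[1+o(1)]\ .
\end{equation}

In this region (\ref{Kh}) gives $0\leq K_x\leq2r^2A^2$, while (\ref{a0}) gives $A(0)^2\leq C\alpha_0$. Thus $K(r_*)-K(R)\leq C\alpha_0x_*$, which tends to zero by (\ref{short}). This proves the uniform convergence of $K$. In particular,
\begin{equation}\label{length}
\alpha_0=\frac{K(R)}{Ru_0}\sim\frac{v_0}{a^2}\ ,\qquad\ln\frac{\omega}{\mu\alpha_0}=\int_0^{x_*}\frac{K}{r^2}\,dx\sim\frac{x_*}{2R}\ .
\end{equation}
The first relation is the second formula of (\ref{law}).

\subsection{The nonlinear resonance condition}

The angle $\theta$ crosses multiples of $\pi$ only upward. Since $\phi$ has $n$ zeros in $(0,x_*)$ and satisfies (\ref{tail}),
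\begin{equation}\label{window}
\big(n+\tfrac12\big)\pi<\theta(x_*)<(n+1)\pi\ .
\end{equation}
We show that $\theta(x_*)$ approaches the upper end of this interval.

For $x\geq x_*$ the function $|\phi|$ decreases, and the flux $P=r^2|\phi_x|>0$ obeys $P_x=-r^2(\alpha^2V-\omega^2)|\phi|\leq0$. Let $x_2$ and $x_3$ correspond to $r=2R$ and $r=3R$, so that $x_3-x_2\geq R$. By (\ref{limit}), $\alpha^2V-\omega^2\geq\mu^2/4$ on $[x_2,x_3]$ for large $a$. Therefore
\begin{equation}
P(x_*)\geq P(x_2)-P(x_3)\geq\mu^2R^3|\phi(x_3)|\ ,\qquad|\phi(x_*)|\leq|\phi(x_3)|+\frac{x_3-x_*}{R^2}P(x_*)\ .
\end{equation}
On $[x_*,x_3]$ we have $(\ln\alpha)_x=K/r^2\geq c$ and $\alpha<1$, so $x_3-x_*\leq C\ln(\mu/\omega)$. Combining these estimates, we find
\begin{equation}
|\tan\theta(x_*)|=\frac{\omega r_*^2|\phi(x_*)|}{P(x_*)}\leq C\omega\Big(1+\ln\frac{\mu}{\omega}\Big)\to0\ .
\end{equation}

Equations (\ref{free}) and (\ref{window}) now give the resonance condition
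\begin{equation}
\omega x_*\to(n+1)\pi\ .
\end{equation}
We insert (\ref{length}) and use $\omega\ln(\mu/\omega)\to0$. The result is $4R\omega\ln a\to(n+1)\pi$, which is the first formula of (\ref{law}). Finally, $\theta$ passes through $\pi/2$ before $x_*$, and $|\phi|$ decreases beyond $x_*$. Hence $\max|\phi|\sim A(0)/\omega$, which is the third formula of (\ref{law}).

\section{The complete frequency spectrum of the nonlinear composed configurations}

We can now combine the necessary conditions with the construction. The frequency is continuous on the connected set ${\cal C}_n$, so its values form an interval. The branch contains solutions with arbitrarily small and arbitrarily large $a$. By (\ref{weak}) and (\ref{law}), this interval therefore comes arbitrarily close to both $\omega_n$ and $0$. On the other hand, (\ref{lower}) and (\ref{upper}) exclude $\omega=0$ and $\omega\geq\omega_n$ for every hair with $n$ nodes, whether or not it lies on ${\cal C}_n$.

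We conclude that, for all $\mu>0$, $0<2M<R$, $l\geq0$ and $n\geq0$,
\begin{equation}\label{band}
\text{hair with $n$ nodes and frequency $\omega$ exists}\quad\Longleftrightarrow\quad0<\omega<\omega_n\ .
\end{equation}
Since $\omega_n\to\mu$, each frequency in $(0,\mu)$ is carried by infinitely many distinct hairy solutions around the same star. There is at least one for every $n$ with $\omega_n>\omega$.

\section{Summary and discussion}

The stationary scalar configurations of \cite{Hod} were obtained for a test field around a weakly gravitating star. We have removed both restrictions. For a reflecting star with any $0<2M<R$, any field mass $\mu>0$ and any harmonic index $l$, the following statements have been proved.

(1) For each $n\geq0$ the Einstein-Klein-Gordon equations have a connected branch of horizonless, asymptotically flat hairy solutions with exactly $n$ nodes. It contains a solution for every surface gradient $a>0$. As $a\to0$, the total mass tends to $M$ and the frequency tends to the linear value $\omega_n$.

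(2) The set of frequencies of hair with $n$ nodes is exactly the interval $(0,\omega_n)$. Self-gravity thus turns the discrete linear spectrum into the whole interval $0<\omega<\mu$. The only frequency below $\mu$ that remains forbidden is the static value $\omega=0$ of \cite{Hodrec}.

(3) The lower bound in (\ref{hod}) is violated on every branch if $M$ denotes the mass of the star. In terms of the total mass, however, all hair with finitely many nodes obeys
\begin{equation}
1-\frac{2{\cal M}}{R}<\frac{\omega^2}{\mu^2}<1\ .
\end{equation}

(4) As $a\to\infty$ along a branch, the exterior converges to the Schwarzschild metric of mass $R/2$. The amplitude of the field tends to zero, while the mass of the hair tends to $R/2-M$ and concentrates at the areal radius $R$. The frequency satisfies
\begin{equation}
\omega R=\frac{(n+1)\pi}{4\ln a}\,[1+o(1)]\ ,
\end{equation}
whose leading term is independent of $M$, $\mu$ and $l$. For $l=0$ these limits hold for all hair with $n$ nodes.

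Zero-frequency states that resemble black holes have been found numerically for scalar fields coupled to nonlinear electrodynamics \cite{YW}. An inverse-logarithmic frequency is also familiar for test fields outside a mirror that is placed by hand near a would-be horizon \cite{CP}. In the present system the star may be as dilute as one likes, and the deep redshift is generated by the hair itself.

We close with the limitations of the analysis. The star is an ideal reflecting boundary, and we have not modeled its interior. The pressure $a^2/8\pi R^2$ on its surface diverges in the black-hole limit, in line with the unbounded stresses of nonextremal quasi-black holes \cite{LZ}. A material surface of finite strength could therefore support only part of each branch. We have not shown that the solution is unique for given $n$ and $a$, nor have we studied its dynamical stability.

\end{document}
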